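\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\numberwithin{equation}{section}

\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\kk{\mathbf{k}}
\newcommand\mm{\mathfrak{m}}
\newcommand\fg{\mathfrak{g}}
\newcommand\OO{\mathcal{O}}
\newcommand\Ohat{\widehat{\mathcal{O}}}
\newcommand\HH{\mathcal{H}}
\newcommand\Cat{\mathcal{C}}
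\newcommand\Fbar{\overline{F}}
\newcommand\Xbar{\overline{X}}
\DeclareMathOperator\id{id}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Rep{Rep}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\tr{tr}

\title[Convergent mixed Hodge structures]{Convergent mixed Hodge structures on representation varieties of singular and open K\"ahler spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Zariski open subset of a compact complex space in Fujiki's class, with arbitrary singularities, and let $\rho$ be the monodromy of an admissible variation of mixed Hodge structure, not necessarily quasi-unipotent at infinity. We construct a functorial mixed Hodge structure on the formal local ring of the representation variety at $\rho$, and we prove that it converges: the analytic germ has coordinates that are homogeneous for Deligne's bigrading. For a polarizable variation of Hodge structure on a compact K\"ahler manifold, such coordinates can be chosen algebraic if and only if $\rho$ is rigid.
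\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a complex algebraic variety carries a mixed Hodge structure \cite{DeligneII}, and so do various completions of its fundamental group \cite{Morgan, HainMalcev}. In the second case Hodge theory is applied to one finite-dimensional quotient at a time, and the result is a formal object. This article is about a situation where the formal object comes from an analytic one.

Let $X$ be a connected complex space with finitely generated fundamental group $\Gamma=\pi_1(X,x)$. Let $\kk$ be a subfield of $\RR$ or the field $\CC$, let $G$ be a linear algebraic group over $\kk$ and let $\rho:\Gamma\to G(\kk)$ be a representation. We write $\Ohat_\rho$ for the completed local ring of the scheme $\Hom(\Gamma,G)$ at $\rho$, and $\OO_\rho$ for the local ring of the associated complex analytic space.

Following the work of Goldman-Millson \cite{GM}, Eyssidieux and Simpson \cite{ES} put a mixed Hodge structure on $\Ohat_\rho$ when $X$ is a compact K\"ahler manifold and $\rho$ underlies a polarized variation of Hodge structure. Simpson \cite{SimpsonV} extended this to simplicial smooth projective varieties. The main theorem of Lef\`evre \cite{Lefevre} covers the compact K\"ahler case and the case, studied by Kapovich-Millson \cite{KM}, of a representation with finite image on a smooth quasi-projective variety. It gives a functorial mixed Hodge structure over $\kk$ whose weight zero part is the formal orbit of $\rho$. Pridham \cite{Pridham} studied quasi-projective manifolds with unitary local monodromy, and Lef\`evre \cite{Lefevre2} treated admissible variations with unipotent local monodromy on quasi-K\"ahler manifolds. Finally Bakker, Brunebarbe and Tsimerman \cite{BBT} constructed a complex mixed Hodge structure for $G=GL_n$, for every algebraic space and every admissible variation with quasi-unipotent local monodromy, and a mixed twistor structure at arbitrary points.

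We remove the hypotheses of smoothness, algebraicity and quasi-unipotence at the same time, and we pass from $\Ohat_\rho$ to $\OO_\rho$. Call \emph{Fujiki space} a dense Zariski open subset of a reduced compact complex space that is the image of a compact K\"ahler manifold. Algebraic varieties and compact K\"ahler manifolds are examples.

\begin{theoremA}
Let $X$ be a connected Fujiki space and let $\rho$ be the monodromy of an admissible variation of mixed Hodge structure $V$ over $\kk$. Let $G\subset GL(V_x)$ be an algebraic subgroup containing the image of $\rho$, whose Lie algebra $\fg$ is a mixed Hodge substructure of $\End(V_x)$.
\begin{enumerate}
\item The algebra $\Ohat_\rho$ has a mixed Hodge structure over $\kk$, functorial in $X,x,G,\rho$. It is the only one for which the framed universal deformation of $V$ is a Hodge deformation (Definition~\ref{def:hodge-def}).
\item This mixed Hodge structure converges: the maximal ideal of $\OO_\rho$ has generators $z_1,\dots,z_n$ such that each $z_i$ lies in a piece $I^{p_i,q_i}$ of Deligne's bigrading.
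\item If $V$ is pure, the weights are non-positive and $\Ohat_\rho/W_{-1}$ pro-represents the deformations of $V$ that become trivial on a resolution of $X$. If moreover $X$ is normal, this is the formal local ring of the orbit of $\rho$.
\end{enumerate}
\end{theoremA}

Every polarizable variation of Hodge structure is admissible, whatever its local monodromy. A representation with finite image is a variation of type $(0,0)$, and then $G$ is arbitrary. So both cases of \cite{Lefevre} are included.

The main point is (2). It says that Deligne's bigrading is the weight decomposition of a holomorphic action of $S^1\times S^1$ on the germ of $\Hom(\Gamma,G)$, which commutes with all pull-back maps. The same holds for the conjugate bigrading, and these two actions determine the filtrations $W,F,\Fbar$. For $G=\Gm$ the $z_i$ invert the exponential map $H^1(X,\CC)\to\Hom(\Gamma,\CC^*)$. Artin approximation, which is the usual way to obtain analytic statements in this subject (see \cite{DP}), does not give (2), because it changes the formal coordinates.

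The closest earlier convergence results that we know are the following. Hain \cite{Hain21}, extending Lappo-Danilevsky, inverted the monodromy series of logarithmic connections near the trivial representation. Harmonic theory gives canonical analytic charts for compact K\"ahler manifolds \cite{GM, ES} and, by recent work of Cao-Deng-Hacon-P\u{a}un \cite{CDHP}, for unitary local systems on a quasi-K\"ahler manifold that extend to its compactification.

One would next like to replace analytic functions by algebraic ones, that is, by elements of the Henselization of the Zariski local ring. In the compact case we determine exactly when this is possible.

\begin{theoremB}
Let $X$ be a compact K\"ahler manifold, $V$ a polarizable complex variation of Hodge structure and $G=GL(V_x)$. The generators $z_i$ of Theorem~A can be chosen algebraic if and only if $\rho$ is an isolated point of the character variety.
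\end{theoremB}

Here is the method. Our only input on degenerating variations is Theorem~\ref{thm:input}, which we quote from the work of Kashiwara, Saito and Mochizuki. From it we obtain, in sections~\ref{sec:ext} and~\ref{sec:action}, an action of the Tannakian group of mixed Hodge structures on a category of local systems. The use of universal extensions here is due to D'Addezio-Esnault \cite{DE}; see also \cite{Arapura, Jacobsen}. The action does not change the fibers of a local system, so it descends to singular spaces, in the spirit of \cite{SimpsonV}. This gives the mixed Hodge structure in section~\ref{sec:construction}. Its characterization by the universal deformation follows \cite{ES, BBT}; we do not compare it with the bar construction of \cite{Lefevre}.

Convergence is proved in three steps. In section~\ref{sec:criterion} a factorization of germs of biholomorphisms reduces it to separate statements about $F$ and about $(W,\Fbar)$. For pure variations on manifolds these follow from a filtered Kuranishi construction (section~\ref{sec:pure}), which uses no estimate of the Hodge metric at infinity. Section~\ref{sec:general} treats mixed variations by contracting them to their graded parts, and singular spaces by cutting loops into paths. Theorem~A(3) and Theorem~B are proved in section~\ref{sec:description}.

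\section{Admissible variations}
\label{sec:admissible}

A complex mixed Hodge structure has three filtrations $W,F,\Fbar$. For $\kk\subset\RR$, the filtration $W$ is defined over $\kk$ and $\Fbar$ is the conjugate of $F$. Polarizations are only required to exist over $\CC$.

We regard the compactification $\Xbar$ as part of the data of a Fujiki space $X$, and morphisms are required to extend holomorphically. A map that extends meromorphically becomes a morphism after replacing $\Xbar$ by the closure of its graph. We call $X$ \emph{good} if $\Xbar$ is a K\"ahler manifold, possibly disconnected, and $D=\Xbar\setminus X$ is a divisor with simple normal crossings. Every Fujiki space has a resolution of singularities that is good \cite{Fujiki, Varouchas}. The reduced fiber product of two good spaces over a Fujiki space is a Fujiki space.

Let $X$ be good and let $V$ be a graded-polarizable complex variation of mixed Hodge structure. The monodromy $\mu_i$ around a component $D_i$ of $D$ has eigenvalues of modulus one. For a family of real numbers $b=(b_i)$, let $V^b$ be Deligne's extension of $V\otimes\OO_X$ whose residue along $D_i$ has eigenvalues in $[b_i,b_i+1)$.

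\begin{definition}
\label{def:adm}
The variation $V$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] In local coordinates where $D=\{t_1\cdots t_r=0\}$, there are a frame $(e_j)$ of $V^0$ and exponents $a_j\in[0,1)^r$ such that $(t^{\lceil b-a_j\rceil}e_j)$ is a frame of $V^b$ for every $b$, and each $W_k$ and each $F^p$ is spanned by some of the $e_j$. The same holds for $\Fbar$ on the conjugate manifold.
\item[(A2)] The logarithm $N_i$ of the unipotent part of $\mu_i$ has a monodromy filtration $W^{(i)}$ relative to $W$.
\end{enumerate}
\end{definition}

The logarithmic Dolbeault complex of $V$ is
\begin{equation}
L^m(V):=\bigoplus_{a+b=m}\mathcal{C}^\infty\big(\Xbar,\ \Omega^a_{\Xbar}(\log D)\otimes\overline{\Omega}{}^b_{\Xbar}\otimes V^0\big).
\end{equation}
Its differential $d$ is the flat connection, and $F^pL(V)$ is obtained by replacing $V^0$ by the subbundle $F^{p-a}V^0$. By Deligne's comparison theorem $L(V)$ computes $H^\bullet(X,V)$.

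\begin{theorem}[Schmid, Deligne, Kashiwara, Saito, Mochizuki]
\label{thm:input}
Let $X$ be good.
\begin{enumerate}
\item Admissible variations form a rigid abelian tensor category, stable under pull-back to good spaces, on which $V\mapsto F^pV^0$ is exact. Polarizable pure variations are admissible and their local systems are semisimple.
\item The groups $H^m(X,V)$ carry mixed Hodge structures, functorial in $V$ and compatible with long exact sequences. The map $H^m(F^pL(V))\to H^m(X,V)$ is injective with image $F^p$, and likewise for $\Fbar$ on the conjugate manifold. The evaluations $H^0(X,V)\to V_y$ are morphisms.
\item The space $W_kH^1(X,V)$ is the image of the set of classes in $H^1(X,W_{k-1}V)$ whose restriction to a small loop around each $D_i$, an element of the cokernel of $\mu_i-1$, is represented by an element of $W^{(i)}_{k-2}\cap W_{k-1}$.
\end{enumerate}
\end{theorem}

Semisimplicity is in \cite{DeligneFinitude}. For quasi-unipotent monodromy see \cite{Schmid, Kashiwara, Saito}. In general the theorem is the equivariant case of results of Mochizuki, through the following dictionary. The Rees construction identifies mixed Hodge structures with $\Gm$-equivariant mixed twistor structures \cite{SimpsonMTS}. It turns Definition~\ref{def:adm} into the admissibility of \cite[\S~9.1]{MochizukiMTM}, where (1) is proved; the compatibility of $W^{(i)}$ with the Hodge filtrations is automatic by Deligne's appendix to \cite{SZ}. Let $j:X\to\Xbar$ be the inclusion and $n=\dim X$. The perverse sheaf $K=Rj_*V[n]$ underlies a regular mixed twistor $\mathcal{D}$-module, exact in $V$, whose de Rham complex is computed by the Rees complex of $L(V)$ \cite[Ch.~5, 10]{MochizukiMTM}. Duality \cite[Ch.~13]{MochizukiMTM} gives the symmetric description of $\Fbar$. The graded pieces of this module have pure cohomology on the compact K\"ahler manifold $\Xbar$ \cite[\S~1.2]{MochizukiL2}, and the weight spectral sequence gives (2).

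Part (3) spells out that $W_kH^1(X,V)$ is the image of $\mathbb{H}^{1-n}(W_{n+k-1}K)$. Indeed we may replace $V$ by $W_{k-1}V$. Then $K/W_{n+k-1}K$ is a perverse sheaf supported on $D$, so its $\mathbb{H}^{1-n}$ injects into the stalks at general points of the $D_i$. By Kashiwara's formula for the weight filtration, these stalks are $V/((\mu_i-1)V+W^{(i)}_{k-2})$.

We note three consequences. If $V$ has weights $\geq w$, then $H^1(X,V)$ has weights $\geq w+1$. The mixed Hodge structures on $H^0$ and $H^1$ are defined over $\kk$ if $V$ is. They commute with the tensor product by a constant mixed Hodge structure.

\begin{definition}
An \emph{admissible variation} over $\kk$ on a Fujiki space $X$ is a local system of finite-dimensional $\kk$-vector spaces, with a mixed Hodge structure on each fiber, whose complexification becomes an admissible variation after pull-back by every morphism from a good space.
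\end{definition}

\section{Extensions of admissible variations}
\label{sec:ext}

In this section $X$ is good and connected. A \emph{Hodge class} is an element of $W_0\cap F^0\cap\Fbar{}^0$ defined over $\kk$.

\begin{lemma}
\label{lem:ext}
Let $V$ be admissible and let $c\in H^1(X,V)$ be a Hodge class. Then the extension of local systems $0\to V\to U\to\kk\to 0$ with class $c$ underlies an extension of admissible variations.
\end{lemma}

\begin{proof}
The groups $H^0$ and $H^1$ of $V/W_0V$ have positive weights, so we may assume $V=W_0V$. Put $W_0U=U$, $W_kU=W_kV$ for $k<0$, and $V'=W_{-1}V$. The map $W_0H^1(X,V')\to W_0H^1(X,V)$ is surjective, and its kernel is pure of weight zero. Pure complex Hodge structures are semisimple, so over $\CC$ the class $c$ lifts to a Hodge class $c'\in H^1(X,V'_\CC)$.

Represent $c'$ by a closed form $\eta\in F^0L^1(V')$. Then $U^0$ is the smooth bundle $V^0\oplus\CC e$ with $de=\eta$. Define $F$ as the direct sum filtration, with $e$ in degree zero. Locally on $\Xbar$, Dolbeault's lemma gives a smooth section $f$ of $F^0V'^0$ such that $e+f$ is holomorphic. So $F$ is holomorphic and satisfies Griffiths transversality. Adding $e+f$, with exponent zero, to a frame of $V^0$ gives (A1). We define $\Fbar$ in the same way on the conjugate manifold, or by conjugation if $\kk\subset\RR$.

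In $\Gr^W_0U$ the element $1$ has a flat lift in $F^0$ and a flat lift in $\Fbar{}^0$. Their difference lies in $H^0(X,\Gr^W_0V_\CC)$, which is pure of weight zero and hence equal to $F^0+\Fbar{}^0$. So the two lifts can be chosen equal, and $\Gr_0^WU_\CC=\Gr^W_0V_\CC\oplus\CC$ is a polarizable variation.

By Theorem~\ref{thm:input}(3) applied to $c'$, the element $1$ has a lift $e_i$, in a fiber near $D_i$, with $N_ie_i\in W^{(i)}_{-2}\cap V'_\CC$. Adding $e_i$ to $W^{(i)}_kV$ for $k\geq0$ gives (A2).
\end{proof}

Let $\HH$ be the Tannakian group of mixed Hodge structures over $\kk$, and $P$ that of admissible variations on $X$ with the fiber functor at $x$. Constant variations give a morphism $P\to\HH$, and the mixed Hodge structure on the fiber gives a section. So $P=\Pi\rtimes\HH$, and monodromy is a homomorphism $\Gamma\to\Pi(\kk)$.

\begin{proposition}
\label{prop:tannaka}
The image of $\Gamma$ is Zariski dense in $\Pi$. For every representation $M$ of $\Pi$ the map $H^1(\Pi,M)\to H^1(\Gamma,M)$ is bijective. For $V$ admissible, the resulting bijection $H^1(\Pi,V_x)\to H^1(X,V)$ is $\HH$-equivariant.
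\end{proposition}

\begin{proof}
By Theorem~\ref{thm:input}(2), $H^0(X,V)$ is a constant subvariation of $V$, so $V_x^\Gamma=V_x^\Pi$. Let $\ell\subset V_x$ be a $\Gamma$-stable line. It embeds in some $\Gr^W_kV_x$, which is semisimple. Hence the dual of $\Gr^W_kV_x$ contains a line $\ell'$ with the inverse character. Then $\ell\otimes\ell'$ is fixed by $\Gamma$, hence by $\Pi$, and so $\ell$ is $\Pi$-stable. By Chevalley's theorem the closure of $\Gamma$ in $P$ is an intersection of stabilizers of such lines. This proves density, and therefore injectivity on $H^1$.

Put $H=H^1(X,V)$. The identity of $H$ is a Hodge class in $H^1(X,V\otimes H^*)$. By Lemma~\ref{lem:ext} it is the class of an extension of $P$-modules, so it comes from an $\HH$-invariant element of $H^1(\Pi,V_x)\otimes H^*$. This element is an equivariant section of $H^1(\Pi,V_x)\to H$, which is therefore an equivariant bijection.

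The regular representation of $\Pi$ extends to $P$, so every finite-dimensional $M$ embeds in some $V_x$. The sequence $H^0(V_x/M)\to H^1(M)\to H^1(V_x)\to H^1(V_x/M)$ then gives surjectivity for $M$. Since $\Gamma$ is finitely generated, the general case follows by taking unions.
\end{proof}

\section{Action of the Hodge group on local systems}
\label{sec:action}

Let $R$ be a commutative $\kk$-algebra. We view a local system of $R$-modules as a family of modules $M_y$, $y\in X$, with transport maps $M(\gamma)$ along paths.

For $X$ good, let $\Cat_R(X)$ be the category of those local systems whose monodromy, on each component of $X$, comes from a representation of $\Pi$, possibly of infinite dimension. By Proposition~\ref{prop:tannaka} this representation is unique and $R$-linear. The category is stable under subquotients, sums and tensor products, and its objects of finite dimension over $\kk$ are stable under extensions. For arbitrary $X$, let $\Cat_R(X)$ consist of the local systems whose pull-back to every good $Y$ lies in $\Cat_R(Y)$.

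\begin{lemma}
\label{lem:descent}
Let $p:Y\to X$ be a proper surjective map of reduced complex spaces.
\begin{enumerate}
\item Every path in $X$ is homotopic to a finite product of images of paths in $Y$.
\item Let $(M_x)_{x\in X}$ be a family of modules. A structure of local system on $(M_{p(y)})_{y\in Y}$ whose two pull-backs to $Y\times_XY$ coincide comes from a unique structure of local system on $(M_x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U$ be a contractible neighborhood of a point $x$. The components of $p^{-1}(U)$ that meet $p^{-1}(x)$ form a neighborhood of this fiber. By properness, every point near $x$ is joined to $x$ inside $U$ by the image of a path. This gives (1), and the uniqueness in (2).

In (2) the local system is constant along $p^{-1}(x)$. This trivialization extends to a neighborhood of the fiber, giving flat isomorphisms $\phi_y:M_x\to M_{p(y)}$ for $p(y)$ near $x$. The set of pairs $(y,y')$ of the fiber product with $\phi_y=\phi_{y'}$ is open and contains the fiber over $x$. By properness $\phi_y$ depends only on $p(y)$ near $x$. The transition functions between these trivializations are locally constant on $Y$, hence on $X$, because $p$ is a quotient map.
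\end{proof}

If each fiber $M_y$ has a mixed Hodge structure, we write $h_y$ for the action of $h\in\HH(R)$ on $M_y\otimes R$.

\begin{proposition}
\label{prop:twist}
For every Fujiki space $X$, the group $\HH(R)$ acts on $\Cat_R(X)$ by functors $M\mapsto{}^hM$ with the following properties.
\begin{enumerate}
\item They change neither the fibers nor the maps between fibers. They commute with tensor products, with extension of scalars $R\to R'$ and with pull-back.
\item An object $M\in\Cat_\kk(X)$ of finite rank, with a mixed Hodge structure on each fiber, is an admissible variation if and only if
\begin{equation}
\label{eq:fixed}
{}^hM(\gamma)=h_b^{-1}M(\gamma)\,h_a
\end{equation}
for all $R$, all $h\in\HH(R)$ and all paths $\gamma$ from $a$ to $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $X$ be good and connected. Let $\Pi_{ab}$ be the scheme of tensor isomorphisms, between the fiber functors at $a$ and $b$ on admissible variations, that are the identity on constant variations. These schemes form a groupoid, and the transport of $M$ extends uniquely to a representation of it. For $g\in\Pi_{ab}(R)$ we have $h_b^{-1}gh_a\in\Pi_{ab}(R)$, and we set
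\begin{equation}
{}^hM(g):=M(h_b^{-1}gh_a).
\end{equation}
This is an action and it satisfies (1). Admissible variations satisfy~\eqref{eq:fixed} by definition. Conversely~\eqref{eq:fixed} for loops makes $M_x$ a representation of $\Pi\rtimes\HH$. So $M$ underlies an admissible variation with the given fiber at $x$. The other fibers are also the given ones, since~\eqref{eq:fixed} determines $h_b$ from $h_x$.

In general take proper surjections $p:Y\to X$ and $Y'\to Y\times_XY$ with $Y,Y'$ good. The two pull-backs of ${}^h(p^*M)$ to $Y'$ coincide by (1). By Lemma~\ref{lem:descent} they coincide on $Y\times_XY$, and ${}^h(p^*M)$ descends to a local system ${}^hM$ with the same fibers as $M$. For $f:Z\to X$ with $Z$ good, $f^*({}^hM)$ and ${}^h(f^*M)$ agree on a resolution of $Z\times_XY$, hence on $Z$. So ${}^hM$ lies in $\Cat_R(X)$ and is independent of $Y$, and all the assertions follow from the good case.
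\end{proof}

\section{Construction of the mixed Hodge structure}
\label{sec:construction}

We will need several base points. Let $V$ be admissible on $X$ and let $S\subset X$ be a finite set meeting every component. Let $\Rep(X,S)$ be the affine scheme of representations of the groupoid $\pi_1(X,S)$ on the spaces $V_s$, $s\in S$. The group $G_S=\prod_sGL(V_s)$, with Lie algebra $\fg_S$, acts on it by change of frame. We write $\rho$ for the point given by $V$, and $(\Ohat,\mm)$ for the completed local ring there. A mixed Hodge structure on $\Ohat$ means a compatible system of mixed Hodge structures on the augmented algebras $\Ohat/\mm^N$. Equivalently it is a compatible system of actions of $\HH$ on these algebras.

The universal local system over $\Ohat/\mm^N$ is a successive extension of copies of $V$. So every $R$-point $\sigma$ of $\Spec\Ohat/\mm^N$ defines an object $M\in\Cat_R(X)$ with $M_s=V_s\otimes R$. For $h\in\HH(R)$ and a path $\gamma$ from $a\in S$ to $b\in S$, put
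\begin{equation}
\label{eq:action}
(h\cdot\sigma)(\gamma):=h_b\;{}^hM(\gamma)\,h_a^{-1},
\end{equation}
where $h_a,h_b$ act through $V_a,V_b$. By~\eqref{eq:fixed} for $V$, this representation is congruent to $\rho$ modulo $\mm R$. Since $(\mm R)^N=0$, it is again an $R$-point of $\Spec\Ohat/\mm^N$. Thus $\HH$ acts on these schemes and fixes $\rho$. This defines the mixed Hodge structure on $\Ohat$. By Proposition~\ref{prop:twist}(1), pull-back maps are equivariant, and so is the action map of the formal group of $G_S$.

\begin{definition}
\label{def:hodge-def}
Let $A$ be a local Artin algebra with residue field $\kk$ and with a mixed Hodge structure. A \emph{Hodge deformation} of $V$ over $A$ is an admissible variation $M$ which is a local system of free $A$-modules, with compatible identifications $M/\mm_AM=V$ and $M_s=V_s\otimes A$ for $s\in S$. These identifications and the multiplication $A\otimes M\to M$ must be morphisms of mixed Hodge structures.
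\end{definition}

\begin{proposition}
\label{prop:universal}
The universal deformation over $\Ohat/\mm^N$ is a Hodge deformation. The classifying map $\Ohat\to A$ of any Hodge deformation is a morphism of mixed Hodge structures.
\end{proposition}

\begin{proof}
Let $M$ be a deformation over an algebra $A$ with a mixed Hodge structure, and put $u_s(h)=h_s\otimes h_A$ on $V_s\otimes A\otimes R$. By~\eqref{eq:action} the classifying map is equivariant if and only if
\begin{equation}
\label{eq:u}
{}^hM(\gamma)=u_b(h)^{-1}M(\gamma)\,u_a(h)
\end{equation}
for all paths between points of $S$. For a Hodge deformation this is~\eqref{eq:fixed}.

For the universal deformation~\eqref{eq:u} holds by construction. So $u(h)$ extends uniquely to an isomorphism ${}^hM\to M$ of local systems of $R$-modules. By uniqueness $u(hh')=u(h)u(h')$. This gives a mixed Hodge structure on every fiber, and $M$ is admissible by Proposition~\ref{prop:twist}(2). The multiplication and the map to $V$ are flat and equivariant over $S$, hence equivariant everywhere.
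\end{proof}

\begin{proof}[Proof of Theorem~A(1)]
Take $S=\{x\}$. The group $G$ is the stabilizer of a line in a tensor construction on $V_x$. By Proposition~\ref{prop:twist}(1), if the monodromy of $M$ lies in $G(R)$ then so does that of ${}^hM$. Hence ${}^hM(\gamma)=\exp(v)\,{}^hV(\gamma)$ for some $v\in\fg\otimes\mm R$, and
\begin{equation}
\label{eq:G}
(h\cdot\sigma)(\gamma)=\exp(h_xvh_x^{-1})\,\rho(\gamma).
\end{equation}
This lies in $G(R)$ because $\fg$ is a mixed Hodge substructure. So $\Ohat_\rho$ is the quotient of $\Ohat$ by an $\HH$-stable ideal. Proposition~\ref{prop:universal} gives the characterization.

Functoriality in $(X,x,\rho)$ has been noted. Let $\phi:G\to G'$ carry $\rho$ to the monodromy $\rho'$ of another such variation, with $d\phi$ a morphism of mixed Hodge structures. The first step, applied to the graph of $\phi$, shows that $M\mapsto{}^hM$ commutes with $\phi$. Then~\eqref{eq:G} shows that $\Ohat_{\rho'}\to\Ohat_\rho$ is equivariant.
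\end{proof}

By uniqueness the construction commutes with extension of scalars, so from now on $\kk=\CC$. For the same reason, passing to the conjugate space exchanges $F$ and $\Fbar$ on $\Ohat$.

\begin{lemma}
\label{lem:tangent}
Let $X$ be good and let $T=(\mm/\mm^2)^*$. There is an exact sequence of mixed Hodge structures
\begin{equation}
\label{eq:tangent}
0\longrightarrow H^0(X,\End V)\longrightarrow\fg_S\longrightarrow T\longrightarrow H^1(X,\End V)\longrightarrow0 .
\end{equation}
If $V$ is pure, then $T$ has non-negative weights, $W_0T$ is the image of $\fg_S$, and $\Ohat=W_0\Ohat$.
\end{lemma}

\begin{proof}
This is the usual description of $T$ by cocycles. The map from $\fg_S$ is the derivative of the action. The last map is equivariant by Proposition~\ref{prop:tannaka}. If $V$ is pure, $\fg_S$ has weight zero and $H^1(X,\End V)$ has positive weights.
\end{proof}

\section{Convergent mixed Hodge structures}
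\label{sec:criterion}

Deligne's bigrading of a mixed Hodge structure \cite[1.2.11]{DeligneII} is
\begin{equation}
\label{eq:I}
I^{p,q}=F^p\cap W_{p+q}\cap\Big(\Fbar{}^q\cap W_{p+q}+\sum_{j\geq2}\Fbar{}^{q-j+1}\cap W_{p+q-j}\Big).
\end{equation}
It splits $F$ and $W$. It is a tensor functor, so it defines a morphism $\Gm^2\to\HH$. The conjugate bigrading agrees with $I^{p,q}$ modulo the $I^{p',q'}$ with $p'<p$ and $q'<q$. Writing $I^{<p}$ for the sum of all $I^{p',q'}$ with $p'<p$, we get
\begin{equation}
\label{eq:conj}
\Fbar{}^q\cap W_{p+q}\subset I^{p,q}\oplus I^{<p}.
\end{equation}

Let $\OO$ be an analytic local algebra whose completion $\Ohat$ has a mixed Hodge structure. The subspaces above are defined in $\Ohat$ as projective limits. We call the elements of $\OO$ \emph{convergent}.

\begin{definition}
The mixed Hodge structure \emph{converges} if the maximal ideal of $\OO$ has generators $z_i\in I^{p_i,q_i}$.
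\end{definition}

\begin{lemma}
\label{lem:derivations}
Let $\xi_1,\xi_2$ be the derivations of $\Ohat$ acting on $I^{p,q}$ by $p$ and by $q$. The mixed Hodge structure converges if and only if they preserve $\OO$.
\end{lemma}

\begin{proof}
If it converges, then $\xi_1$ and $\xi_2$ are induced by $\sum p_iz_i\partial_{z_i}$ and $\sum q_iz_i\partial_{z_i}$. Conversely, lift $\sqrt{-1}\,\xi_k$ to a holomorphic vector field on a smooth ambient germ. It vanishes at the origin, so its flow $\phi^k_\theta$ is defined on a fixed neighborhood for $0\leq\theta\leq2\pi$. For $f\in\OO$, the mean over $[0,2\pi]^2$ of
\[
e^{-\sqrt{-1}(p\theta_1+q\theta_2)}\,f\circ\phi^1_{\theta_1}\circ\phi^2_{\theta_2}
\]
is convergent, and it is the $(p,q)$-component of $f$. The components of a set of generators contain the required $z_i$.
\end{proof}

\begin{proposition}
\label{prop:criterion}
Assume that, for all $k,p,q$,
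\begin{enumerate}
\item every class in $F^p(\mm/\mm^2)$ lifts to $\OO\cap F^p$;
\item every class in $(W_k\cap\Fbar{}^q)(\mm/\mm^2)$ lifts to $\OO\cap W_k\cap\Fbar{}^q$.
\end{enumerate}
Then the mixed Hodge structure converges.
\end{proposition}

\begin{proof}
Choose a basis $e_1,\dots,e_n$ of $\mm/\mm^2$ with $e_i\in I^{p_i,q_i}$. By (1), $e_i$ has a convergent lift $x_i\in F^{p_i}$. By (2), \eqref{eq:I} and~\eqref{eq:conj}, it has a convergent lift $u_i\in I^{p_i,q_i}\oplus I^{<p_i}$. We can write $u=g(x)$, where $g=\id+g'$ is a germ of holomorphic self-map of $\CC^n$ and $g'$ has order at least two.

Give the $j$-th variable the degree $p_j$. Let $\Theta$ be the operator on $n$-tuples of power series that keeps, in the $i$-th entry, the monomials of degree $\geq p_i$. We solve
\begin{equation}
\label{eq:factor}
f'=-\Theta\big(g'\circ(\id+f')\big)
\end{equation}
with $f'$ of order at least two. Use the Banach algebra norm $\|\sum c_aX^a\|_\epsilon=\sum|c_a|\epsilon^{|a|}$, for which $\Theta$ has norm at most one. On the ball $\max_i\|f'_i\|_\epsilon\leq\epsilon$ the right-hand side has norm $O(\epsilon^2)$ and Lipschitz constant $O(\epsilon)$. So for small $\epsilon$ there is a convergent solution.

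Put $f=\id+f'$ and $l=g\circ f$. The $i$-th entry of $f$ has only monomials of degree $\geq p_i$. By~\eqref{eq:factor}, the $i$-th entry of $l-\id$ has only monomials of degree $<p_i$. Both properties pass to inverses, as one checks on jets. Set
\[
z:=f^{-1}(x)=l^{-1}(u).
\]
The $z_i$ are convergent lifts of the $e_i$. The first expression gives $z_i\in F^{p_i}$. The second gives $z_i\in u_i+I^{<p_i}\subset I^{p_i,q_i}\oplus I^{<p_i}$. Hence $z_i\in I^{p_i,q_i}$.
\end{proof}

\section{Convergence: the smooth and pure case}
\label{sec:pure}

In this section $X$ is good and connected, $V$ is pure, and $\OO$ is the analytic local ring of $\Rep(X,S)$ at $\rho$. We check the two hypotheses of Proposition~\ref{prop:criterion}.

The complex $L=L(\End V)$ is a filtered DG algebra. Each $F^pL$ is an elliptic complex on the compact manifold $\Xbar$: if we filter its symbol complex by the holomorphic degree, the graded pieces are symbol complexes of $\bar\partial$. We replace $L^m$ by its Sobolev completion of order $\nu-m$, with $\nu$ so large that in degrees $\leq2$ the forms are continuous and the products are bounded. On every $F^pL$ the differential has closed range and the cohomology is unchanged.

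Let $Z\subset L^1$ be the space of closed forms, and $L^0_S\subset L^0$ the space of sections vanishing on $S$. The derivative of the holonomy identifies $Z/dL^0_S$ with $T$, compatibly with~\eqref{eq:tangent}. Let $F_L^pT$ be the image of $Z\cap F^pL^1$, and choose a section $\iota:T\to Z$ sending $F_L^p$ into $F^p$. By Theorem~\ref{thm:input}(2) there is an exact sequence
\[
0\longrightarrow F^p\big(\fg_S/H^0(X,\End V)\big)\longrightarrow F^p_LT\longrightarrow F^pH^1(X,\End V)\longrightarrow0 .
\]
So by Lemma~\ref{lem:tangent}
\begin{equation}
\label{eq:dim}
\dim F^p_LT=\dim F^pT .
\end{equation}

\begin{lemma}
\label{lem:operators}
There are bounded operators $\pi:L^1\to T$, $g:L^1\to L^0_S$ and $K:L^2\to L^1$ such that $\pi$ sends a closed form to its class, $gd=\id$ on $L^0_S$, and
\begin{equation}
\label{eq:homotopy}
\eta=\iota\pi\eta+dg\eta+Kd\eta\qquad(\eta\in L^1).
\end{equation}
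Moreover $\pi(F^p)\subset F^p_L$ and $g(F^p)\subset F^p$.
\end{lemma}

\begin{proof}
The subspace $Z+F^pL^1=d^{-1}(dF^pL^1)$ is closed. Let $C_p$ be the orthogonal complement in $F^pL^1$ of $F^pL^1\cap(Z+F^{p+1}L^1)$. Then $L^1=Z\oplus\bigoplus_pC_p$, and the projection $Q$ onto $Z$ is bounded and preserves $F$. On $\Ker Q$ the differential is injective with closed range, so $1-Q=Kd$ with $K$ bounded. Let $\pi\eta$ be the class of $Q\eta$. Since $d$ is injective on $L^0_S$ with closed range, the equation $dg=Q-\iota\pi$ defines a bounded operator $g$.

It remains to see that $f\in L^0_S$ and $df\in F^p$ imply $f\in F^p$. By Theorem~\ref{thm:input}(2) we have $df=df'$ with $f'\in F^pL^0$. The flat section $f-f'$ lies in $F^p$ at the points of $S$. Evaluation is an injective morphism of Hodge structures, so $f-f'$ lies in $F^p$ everywhere.
\end{proof}

\begin{proposition}
\label{prop:F}
Every class in $F^p(\mm/\mm^2)$ lifts to $\OO\cap F^p$.
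\end{proposition}

\begin{proof}
Choose smooth paths $\gamma_1,\dots,\gamma_m$ in $X$ generating $\pi_1(X,S)$. They embed $\Rep(X,S)$ in a space of $m$-tuples of matrices. By the implicit function theorem, the equation
\begin{equation}
\label{eq:kuranishi}
a=\iota t-K(a\wedge a)
\end{equation}
has a holomorphic solution $a(t)\in L^1$ with $a(0)=0$, for $t\in T$ near zero. The holonomy of $d+a(t)$ along the $\gamma_j$ is a holomorphic function $\mathrm{hol}(t)$, whose derivative at zero is the inclusion of $T$. So it has a holomorphic left inverse $\psi$. Restricting $\psi$ to $\Rep(X,S)$ gives an element $\psi(\sigma)\in T\otimes\OO$, which is the identity tensor modulo $\mm^2$. We claim that
\begin{equation}
\label{eq:claim}
\psi(\sigma)\in F^0\big((T,F_L)\otimes\mm\big).
\end{equation}
Modulo $\mm^2$ the claim gives $F^pT\subset F_L^pT$, so these spaces are equal by~\eqref{eq:dim}. Then a covector $e\in F^pT^*$ has the convergent lift $e(\psi(\sigma))\in F^p$, as required.

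We prove~\eqref{eq:claim} over $A=\Ohat/\mm^N$. The universal deformation $M$ is a Hodge deformation, so its $\mm$-adic graded variation is $V\otimes\Gr_\mm A$. By Theorem~\ref{thm:input}(1), the map $F^0\Hom(V,M)^0\to F^0(\End V)^0$ is surjective on $\Xbar$. So the identity lifts to a smooth section $\phi$ of $F^0\Hom(V,M)^0$, and we can take $\phi$ equal to the framing on $S$. Composition with $\phi$ is a filtered map of smooth bundles on $\Xbar$,
\[
(\End V)^0\otimes A\longrightarrow\Hom(V,M)^0 .
\]
It is the identity on the $\mm$-adic graded pieces. By exactness again, it is an isomorphism on each $F^p$. Hence $d\phi=\phi\alpha$ with $\alpha\in F^0(L^1\otimes\mm_A)$. We have $d\alpha+\alpha\wedge\alpha=0$, and $\sigma$ is the holonomy of $d+\alpha$.

Suppose that $g\alpha\equiv0$ modulo $\mm^j$. Replace $\phi$ by $\phi(1-g\alpha)$. Since $g\alpha\in F^0(L^0_S\otimes\mm_A)$, this preserves all the properties of $\alpha$. It changes $\alpha$ into $\alpha-dg\alpha$ modulo $\mm^{j+1}$, so now $g\alpha\equiv0$ modulo $\mm^{j+1}$. After finitely many steps $g\alpha=0$.

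By~\eqref{eq:homotopy}, $\alpha$ then solves~\eqref{eq:kuranishi} with $t=\pi\alpha$. The solution is unique because $\mm_A$ is nilpotent, so $\alpha=a(t)$ and $\sigma=\mathrm{hol}(t)$. Thus $\psi(\sigma)=\pi\alpha$, which lies in $F^0$.
\end{proof}

The weight filtration needs no further analysis, because transversally to the orbit it is determined by finite jets.

\begin{proposition}
\label{prop:WF}
Every class in $(W_k\cap F^p)(\mm/\mm^2)$ lifts to $\OO\cap W_k\cap F^p$.
\end{proposition}

\begin{proof}
Choose a basis $e_i\in I^{p_i,q_i}$ of $\mm/\mm^2$ and put $w_i=p_i+q_i\leq0$. It is enough to lift $e_i$ to $\OO\cap W_{w_i}\cap F^{p_i}$. Take convergent lifts $x_i\in F^{p_i}$ and formal lifts $z_i\in I^{p_i,q_i}$. Let $J$ be the set of indices with $w_j=0$. For $j\in J$ the lift $x_j$ will do.

By Lemma~\ref{lem:tangent} there is a Hodge substructure $\mathfrak{p}\subset\fg_S$ mapping isomorphically onto $W_0T$. The $e_j$, $j\in J$, give coordinates $v_j$ on $\mathfrak{p}$. The map $(v,\sigma)\mapsto\exp(v)\cdot\sigma$ induces a morphism of mixed Hodge structures $\mu:\Ohat\to\Ohat[[v]]$ that preserves convergence. To first order, $\mu(x_j)=x_j+v_j$ for $j\in J$ and $\mu(x_i)=x_i$ for $i\notin J$.

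By the implicit function theorem the equations $\mu(x_j)(v)=0$, $j\in J$, have a convergent solution $v_j\in\mm$. It is the $\mm$-adic limit of the iteration $v_j\mapsto v_j-\mu(x_j)(v)$ started at zero, so $v_j\in F^{p_j}$. Substituting this solution in $\mu$ gives an endomorphism $r$ of $\Ohat$ which preserves $\OO$ and $F$. It also preserves $W$, because $\mu(W_k)\subset W_k[[v]]$ and $W_k$ is an ideal. We have $r(x_j)=0$ for $j\in J$, and $r(x_i)$ lifts $e_i$ for $i\notin J$. The ideal $\mm$ is generated by the $x_j$ with $j\in J$ and the $z_i$ with $i\notin J$. Hence $r(\mm)\subset W_{-1}$.

Give the $j$-th variable the degree $p_j$. Each $x_i$ is a series in $z$ with linear term $z_i$ and with monomials of degree $\geq p_i$. Inverting, $z_i=f_i(x)$ for a series $f_i$ of the same kind. Let $i\notin J$. Then
\[
f_i\big(r(x_1),\dots,r(x_n)\big)=r(z_i)\in W_{w_i}.
\]
The monomials with more than $|w_i|$ factors contribute elements of $W_{w_i}$. After removing them we have a polynomial in the $r(x_j)$. It is convergent, it lies in $W_{w_i}\cap F^{p_i}$, and it lifts $e_i$.
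\end{proof}

\begin{theorem}
\label{thm:pure}
If $X$ is good and connected and $V$ is pure, the mixed Hodge structure on the completed local ring of $\Rep(X,S)$ at $\rho$ converges.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:F} to $X$ and Proposition~\ref{prop:WF} to the conjugate manifold. This gives the two hypotheses of Proposition~\ref{prop:criterion}.
\end{proof}

\section{Convergence: the general case}
\label{sec:general}

Let $\xi$ be one of the two generators of the Lie algebra of $\Gm^2$, and let $h=1+\epsilon\xi\in\HH(\CC[\epsilon])$ with $\epsilon^2=0$. For $M\in\Cat_R(X)$ and a path $\gamma$ from $a$ to $b$, define $\Phi_\gamma(M):M_a\to M_b$ by
\begin{equation}
{}^hM(\gamma)=M(\gamma)+\epsilon\,\Phi_\gamma(M).
\end{equation}
This map commutes with isomorphisms, extension of scalars and pull-back. It does not involve any Hodge structure on $M$. For $a,b\in S$, it defines a formal matrix-valued function on $\Rep(X,S)$ at $\rho$. By~\eqref{eq:action}, the derivative of the function $\sigma(\gamma)$ under the action of $\xi$ is
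\begin{equation}
\label{eq:derivative}
\Phi_\gamma(\sigma)+\xi_b\,\sigma(\gamma)-\sigma(\gamma)\,\xi_a .
\end{equation}
So by Lemma~\ref{lem:derivations}, the mixed Hodge structure converges if and only if all the $\Phi_\gamma$ converge, for both choices of $\xi$.

\begin{lemma}
\label{lem:mixed}
If $X$ is good and connected and $V$ is admissible, then $\Phi_\gamma$ converges at $\rho$.
\end{lemma}

\begin{proof}
Split the weight filtration of each $V_s$, and let $\lambda(\tau)\in G_S$ act by $\tau^{-k}$ in weight $k$. Then $\rho_\tau=\lambda(\tau)\cdot\rho$ is polynomial in $\tau$, and $\rho_0$ is the monodromy of $\Gr^WV$. After tensoring each $\Gr^W_kV$ with a line of type $(-k,0)$, this is a pure variation. By Theorem~\ref{thm:pure} there is a holomorphic function $\Psi$, on a neighborhood $\Omega$ of $\rho_0$, whose Taylor series at $\rho_0$ is $\Phi_\gamma$. Fix a disc $\Delta$ around zero with $\rho_\tau\in\Omega$ for $\tau\in\Delta$, and fix $\tau_0\in\Delta\setminus\{0\}$.

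Let $\sigma$ be the universal deformation of $\rho$ over $A=\Ohat/\mm^N$. Let $e$ be the largest difference between two weights of $V$, and let $B\subset A[\tau^{\pm1}]$ be the subalgebra generated by $\tau$ and $\tau^{-e}\mm_A$. It is a finite free $\CC[\tau]$-module, and its reduced algebra is $\CC[\tau]$. The representation $\sigma_B=\lambda(\tau)\cdot\sigma$ has coefficients in $B$. Its local system lies in $\Cat_B(X)$, since it embeds in the local system of $\sigma$ over $A[\tau^{\pm1}]$.

Both $\Phi_\gamma(\sigma_B)$ and $\Psi(\sigma_B)$ are matrices of holomorphic sections, over $\Delta$, of the vector bundle defined by $B$. They agree modulo every $\tau^j$, because $\sigma_B$ modulo $\tau^j$ is a deformation of $\rho_0$ over a local Artin algebra. So they agree on $\Delta$. Since $B/(\tau-\tau_0)=A$, we obtain
\[
\Phi_\gamma(\sigma)=\lambda(\tau_0)_b^{-1}\;\Psi\big(\lambda(\tau_0)\cdot\sigma\big)\;\lambda(\tau_0)_a .
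\]
As $\tau_0$ does not depend on $N$, this proves convergence.
\end{proof}

\begin{proof}[Proof of Theorem~A(2)]
Convergence passes to quotients by stable ideals, so we may assume $G=GL(V_x)$. Let $p:Y\to X$ be a good resolution and let $\gamma\in\Gamma$. By Lemma~\ref{lem:descent} we can write $\gamma=p(\gamma_m)\cdots p(\gamma_1)$, where $\gamma_j$ is a path in a component $Y_j$ of $Y$. Let $S_j$ be the set of its endpoints. Then
\[
\Phi_\gamma(M)=\sum_{j=1}^m M(p\gamma_m)\cdots M(p\gamma_{j+1})\;\Phi_{\gamma_j}(p^*M)\;M(p\gamma_{j-1})\cdots M(p\gamma_1).
\]
Frame $M$ at the points of $p(S_j)$ by transport along fixed paths from $x$. Then the $M(p\gamma_j)$ are regular functions on $\Rep(X,\{x\})$, and $M\mapsto p^*M$ is a morphism of schemes to $\Rep(Y_j,S_j)$. By Lemma~\ref{lem:mixed} every term of the sum converges.
\end{proof}

\section{Description of the mixed Hodge structure}
\label{sec:description}

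We begin with the weight zero part. In this section $V$ is pure.

\begin{proof}[Proof of Theorem~A(3)]
First consider $\Rep(Y,S_Y)$ for a good space $Y$. The formal orbit is smooth, and it is contained in the subscheme defined by $W_{-1}$ because the formal group has weight zero. By Lemma~\ref{lem:tangent} the two have the same tangent space, so they are equal.

Now let $p:Y\to X$ be a good resolution. By Lemma~\ref{lem:descent} we can choose $S_Y$ such that $S=p(S_Y)$ contains $x$ and the image of $\pi_1(Y,S_Y)$ generates $\pi_1(X,S)$. Then $\Rep(X,S)\to\Rep(Y,S_Y)$ is a closed immersion. By strictness, the weights for $\Rep(X,S)$ are non-positive and $W_{-1}$ defines the inverse image of the orbit. This is the locus of deformations that are trivial on $Y$.

The projection $\Rep(X,S)\to\Rep(X,\{x\})$ is smooth, and its relative tangent space has weight zero. The ideal $W_{-1}$ is generated by the homogeneous generators of negative weight, so it is the pull-back of the corresponding ideal for $\Rep(X,\{x\})$. This proves the first assertion for $GL(V_x)$, and it follows for $G$ by strictness.

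If $X$ is normal, $\pi_1(Y)\to\Gamma$ is surjective. So $V$ is semisimple, and $W_{-1}$ defines the intersection of $\Hom(\Gamma,G)$ with the formal $GL(V_x)$-orbit. Since $\fg$ is a direct factor of the $\Gamma$-module $\End(V_x)$, the tangent space of this intersection consists of the coboundaries with values in $\fg$. The intersection contains the smooth formal $G$-orbit, which has the same tangent space, so they are equal.
\end{proof}

\begin{corollary}
Let $X$ be normal. Let $\Sigma$ be the subgerm of $\Hom(\Gamma,G)$ where the $z_i$ of weight zero vanish. In the remaining coordinates $\Sigma$ is defined by bihomogeneous polynomials, and the germ of $\Hom(\Gamma,G)$ is the product of $\Sigma$ and of the germ of the orbit.
\end{corollary}

\begin{proof}
The ideal of $\Sigma$ is stable under the torus, so it is generated by bihomogeneous series. These are polynomials, because the variables have negative weights. Let $\mathfrak{p}\subset\fg$ be a complement to the centralizer of $\rho$. By the implicit function theorem, $(v,\sigma)\mapsto\exp(v)\cdot\sigma$ is an isomorphism from the germ of $\mathfrak{p}\times\Sigma$ onto that of $\Hom(\Gamma,G)$.
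\end{proof}

We turn to Theorem~B, so $X$ is a compact K\"ahler manifold and $G=GL_n$. Let $\sigma$ be the universal representation. The cup square of the cocycle $d\sigma\,\sigma^{-1}$, followed by the trace, is the $2$-cocycle
\begin{equation}
\omega(\gamma,\delta)=\tr\big(\sigma(\gamma)^{-1}d\sigma(\gamma)\wedge d\sigma(\delta)\,\sigma(\delta)^{-1}\big).
\end{equation}
Pairing with a class $c\in H_2(\Gamma,\CC)$ gives Goldman's $2$-form $\omega_c$ on $\Hom(\Gamma,GL_n)$. We use two known features of these forms: they come from $K_2$ (compare \cite{FG}), and one of them is part of a hyperk\"ahler structure.

\begin{lemma}
\label{lem:vanish}
If the $z_i$ are algebraic, every $\omega_c$ vanishes at the generic point of every reduced irreducible component $Z$ of $\Hom(\Gamma,GL_n)$ through $\rho$.
\end{lemma}

\begin{proof}
Let $E$ be the function field of $Z$. The group $H_2(GL(E),\ZZ)=K_2(E)\oplus\bigwedge^2E^*$ is generated by the classes of commuting pairs of diagonal matrices, because $K_2(E)$ is generated by Steinberg symbols \cite{Milnor}. On such a pair $(a,b)$ the cocycle takes the value $2\sum_id\log a_i\wedge d\log b_i$. So over $E$ the form $\omega_c$ is a linear combination of forms $d\log f\wedge d\log f'$. In particular it is closed and has logarithmic poles. By \cite[3.2.13--14]{DeligneII}, it is zero as soon as it is exact over an algebraic extension of $E$.

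Next, $H^2(\Pi,\CC)\to H^2(\Gamma,\CC)$ is injective. Indeed, embed $\CC$ in the regular representation of $\Pi$, which is acyclic, and apply Proposition~\ref{prop:tannaka} to this representation and to the quotient. Modulo each $\mm^N$ the representation $\sigma$ extends to $\Pi$, so $\omega$ defines a class in $H^2(\Pi,\CC)\otimes\Omega^2_{\Ohat/\mm^N}$. It is $\HH$-invariant by~\eqref{eq:action}. Choose a bihomogeneous basis of $H^2(\Pi,\CC)$, with weights $m_j$, and dual classes $c_j\in H_2(\Gamma,\CC)$. Near $\rho$ the forms $\omega_j=\omega_{c_j}$ span the space of all the $\omega_c$. Their Lie derivatives along $\xi=\xi_1+\xi_2$ are
\[
\mathcal{L}_\xi\,\omega_j=-m_j\,\omega_j .
\]

If $m_j=0$, then $\omega_j$ involves only the generators of weight zero, which are coordinates on the orbit. On the orbit $d\sigma\,\sigma^{-1}$ is a coboundary, so $\omega_j=0$.

Suppose $m_j\neq0$. The Henselian local ring is a quotient of the ring of algebraic power series in the $z_i$, so $\xi$ preserves it. In characteristic zero $\xi$ also preserves its minimal primes. Hence it acts on the fraction field of a branch of $Z$, which is algebraic over $E$. Over this field $-m_j\omega_j=d(i_\xi\omega_j)$ is exact, so it is zero.
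\end{proof}

\begin{proof}[Proof of Theorem~B]
Suppose that $\rho$ is isolated in the character variety. On its connected component in $\Hom(\Gamma,GL_n)$, the ring of invariants is finite-dimensional. So is the space of equivariant matrix-valued functions, which is a finite module over this ring. Hence the entries of all the $\sigma(\gamma)$ span a finite-dimensional space of regular functions. By~\eqref{eq:action} and the density of $\Gamma$ in $\Pi$, its image in $\Ohat_\rho$ is stable under $\Gm^2$. So the $z_i$ can be chosen regular.

Suppose now that $\rho$ lies on an irreducible component $C$ of the character variety with $\dim C>0$. Every semisimple representation is a sum of simple ones. So $C$ is the closure of the image, under direct sum, of a product $Z_1\times\dots\times Z_k$, where each $Z_i$ is a reduced irreducible component of a variety of simple representations. We may assume that $Z_1$ has positive dimension modulo conjugation. The closure of $GL_n\cdot(Z_1\oplus\dots\oplus Z_k)$ is irreducible and maps onto $C$. It therefore contains the semisimple point $\rho$, and lies in a component $Z$ through $\rho$.

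Assume that the $z_i$ are algebraic. By Lemma~\ref{lem:vanish} the $\omega_c$ vanish on a resolution of $Z$. By generic smoothness they vanish on every smooth variety mapping to $Z$. Fixing the other summands, we see that they vanish on the smooth locus of $Z_1$.

Let $\sigma_1$ be a general point of $Z_1$. By the theorem of Goldman-Millson and Simpson \cite{GM, SimpsonHiggs}, a cocycle at $\sigma_1$ is tangent to an arc if and only if its cup square is zero. So the image in $H^1(X,\End\sigma_1)$ of the tangent space of $Z_1$ is the cone $Q=\{\alpha\mid\alpha\cup\alpha=0\}$, and $Q\neq0$.

Choose a harmonic metric on $\sigma_1$ and represent classes by harmonic forms. For an endomorphism-valued form $\alpha$ of type $(p,q)$, put $J\alpha=\sqrt{-1}^{\,q-p}\alpha^*$. This antilinear isometry conjugates the flat connection $D'+D''$ to $\sqrt{-1}(D'-D'')$, in the notation of \cite{SimpsonHiggs}. By the K\"ahler identities it commutes with the harmonic projection. On $1$-forms $J(\alpha\wedge\alpha)=-J\alpha\wedge J\alpha$, so $J$ preserves $Q$.

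Let $\kappa$ be the K\"ahler form and let $c$ be the image of the Poincar\'e dual of $\kappa^{\dim X-1}$. For $0\neq\alpha\in Q$, up to non-zero constants,
\[
\omega_c(\alpha,J\alpha)=\int_X\tr(\alpha\wedge J\alpha)\wedge\kappa^{\dim X-1}=\|\alpha\|^2\neq0 .
\]
This is a contradiction.
\end{proof}

We have not determined when the $z_i$ can be chosen algebraic for non-compact $X$.

\end{document}
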